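\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Steklov eigenvalues and quantization]{Optimal Steklov bounds for
submanifolds with prescribed boundary via quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, up to a dimensional factor, the largest ratio of the $k$-th
Steklov eigenvalue to the volume among $n$-dimensional submanifolds of
$\R^m$ with a given boundary. For every boundary and every $k$, it is the
reciprocal of the quadratic error made in approximating the boundary by $k$
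points. The factor is at most $Cn\min\{m,\log(k+1)\}$, and this order is
optimal for $k\ge4^n$. We also prove a Weyl law for the largest ratio. For
surfaces spanning a curve of length $L$, it is asymptotic to $12k^2/L^3$.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold of dimension $n\ge2$ with
smooth boundary $\Sigma$. Its Steklov eigenvalues
$0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$ are the eigenvalues, counted with
multiplicity, of the operator which sends a function on $\Sigma$ to the
outward normal derivative of its harmonic extension.

Throughout the paper, $\Sigma\subset\R^m$ is a smooth closed submanifold of
dimension $n-1$, which may be disconnected. We write $\cM(\Sigma)$ for the
set of smooth, compact, connected, embedded $n$-dimensional submanifolds of
$\R^m$ with boundary $\Sigma$, and we assume that this set is nonempty.
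Colbois, Girouard and Gittins \cite[Theorem 1.1]{CGG} proved that
\begin{equation}\label{eq:CGG}
\sigma_k(M)\le A_\Sigma\,|M|\,k^{2/(n-1)}\qquad\text{for }M\in\cM(\Sigma),
\end{equation}
where $A_\Sigma$ involves the volume, Ricci curvature, diameter, distortion
and number of components of $\Sigma$. Colbois and Gittins \cite{CGi} later
bounded $A_\Sigma$ in terms of the volume and the intersection index of
$\Sigma$. Colbois and Girouard \cite{CG} extended \eqref{eq:CGG} to
Riemannian manifolds by means of packing and growth constants, and showed
that the exponent of $k$ is optimal in that setting. These results rest on
the decomposition lemma of \cite{CM}, which in $\R^m$ produces constants that
are exponential in $m$.

Our aim is to find the best bound of this kind for each individual $\Sigma$
and each $k\ge1$, that is, to estimate
$$A_k(\Sigma):=\sup_{M\in\cM(\Sigma)}\frac{\sigma_k(M)}{|M|}$$
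from both sides. The answer is given by the \emph{quantization error}, or
$k$-means cost, of the boundary (see \cite{GL}):
$$Q_k(\Sigma):=\min_{x_1,\dots,x_k\in\R^m}\int_\Sigma\min_i|x-x_i|^2\,dV_\Sigma(x).$$

\begin{thm}\label{thm:upper}
There is an absolute constant $C$ such that, for each $M\in\cM(\Sigma)$ and
each $k\ge1$,
\begin{equation}\label{eq:main}
\sigma_k(M)\le C\,n\min\{m,\log(k+1)\}\,\frac{|M|}{Q_k(\Sigma)}.
\end{equation}
Here $m$ may be replaced by the dimension of the affine hull of $\Sigma$.
\end{thm}

\begin{rem}
Let $\Theta$ be such that $|\Sigma\cap B(x,r)|\le\Theta r^{n-1}$ for all
Euclidean balls. By Lemma \ref{lem:Q}, Theorem \ref{thm:upper} implies
$$\sigma_k(M)\le C\,n\min\{m,\log(k+1)\}\frac{|M|}{|\Sigma|}
\Big(\frac{\Theta k}{|\Sigma|}\Big)^{2/(n-1)}.$$
This contains \eqref{eq:CGG}. It also contains the version in \cite{CGi},
since the intersection index controls $\Theta$. The bound of \cite{CGG} for
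boundaries of domains in $\R^n$ follows from the same lemma. The gain can be
arbitrarily large in fixed dimensions. If $\Sigma$ consists of $k+1$ unit
spheres at mutual distances at least $R$, then
$Q_k(\Sigma)\ge|\Sp^{n-1}|R^2/4$, whereas the constants $A_\Sigma$ of
\cite{CGG,CGi} do not decay as $R\to\infty$.
\end{rem}

\begin{rem}
For $k=1$, the inequality $\sigma_1(M)Q_1(\Sigma)\le n|M|$ is the classical
consequence of testing with coordinate functions; compare \cite{IM}. For
higher $k$, the closest result that we know is due to Kwok, Lau, Lee, Oveis
Gharan and Trevisan \cite[Lemma 3.1]{KLLOT}. It approximates a real function
on a graph by one with $2k+1$ values, with an error controlled by the energy
and the $k$-th eigenvalue. In Theorem \ref{thm:upper} a vector-valued map is
approximated, and only $k$ values are allowed.
\end{rem}

In positive codimension, Theorem \ref{thm:upper} has a converse which holds
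for every boundary and every index.

\begin{thm}\label{thm:lower}
Let $m>n$, $M_0\in\cM(\Sigma)$ and $V>|M_0|$. For each $k\ge1$,
$$\sup\{\sigma_k(M):M\in\cM(\Sigma),\ |M|\le V\}\ge\frac{V-|M_0|}{Q_k(\Sigma)}.$$
Consequently,
\begin{equation}\label{eq:twosided}
1\le A_k(\Sigma)\,Q_k(\Sigma)\le C\,n\min\{m,\log(k+1)\}.
\end{equation}
\end{thm}

\begin{rem}
Thus no other invariant of $\Sigma$ can improve \eqref{eq:main} by more than
a dimensional factor. It also follows that $\sigma_1$ is unbounded on
$\cM(\Sigma)$, a question raised in \cite{CGG} and in
\cite[Open Question 4.52]{CGGS}. As in \eqref{eq:CGG}, the topology of $M$ is
not prescribed.
\end{rem}

The gap between the two sides of \eqref{eq:twosided} cannot be narrowed. For
the right-hand side, this is the content of the next result.

\begin{thm}\label{thm:factor}
There is an absolute constant $c>0$ such that, for all $m>n\ge2$ and
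$k\ge4^n$, some $\Sigma\subset\R^m$ of dimension $n-1$ satisfies
$$A_k(\Sigma)\,Q_k(\Sigma)\ge c\,n\min\{m,\log(k+1)\}.$$
\end{thm}

If $\Sigma$ is fixed and $k\to\infty$, then neither the shape of $\Sigma$ nor
the codimension affects the leading term of $A_k(\Sigma)$. Let
$W_n=4\pi^2|\B^{n-1}|^{-2/(n-1)}$ be the Weyl constant in dimension $n-1$.

\begin{thm}\label{thm:weyl}
For each $n\ge2$ there is a constant $c_n$ such that, for all $m>n$ and all
$\Sigma\subset\R^m$,
$$\lim_{k\to\infty}\frac{A_k(\Sigma)}{k^{2/(n-1)}}
=\frac{c_n}{|\Sigma|^{(n+1)/(n-1)}}.$$
Moreover, $c_2=12$ and $W_n\le c_n\le\big(\frac{n+1}2\big)^{2/(n-1)}W_n$.
\end{thm}

\begin{rem}
For $n=2$, Theorems \ref{thm:lower} and \ref{thm:weyl} and Lemma \ref{lem:Q}
give $A_k(\Sigma)Q_k(\Sigma)\to1$. Hence the constant $1$ in
\eqref{eq:twosided} is sharp for every curve. In general $c_n/W_n\to1$ as
$n\to\infty$, but we do not know the exact value of $c_n$ for $n\ge3$. For
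$k<4^n$, we only show that the factor in \eqref{eq:main} is optimal up to a
constant depending on $n$.
\end{rem}

\subsection*{Plan of the paper}
Section \ref{sec:general} contains a semicontinuity lemma and elementary
estimates for $Q_k$. Theorem \ref{thm:upper} is proved in Section
\ref{sec:upper}, where we use the first $k$ eigenfunctions to locate $k$
points that approximate $\Sigma$ well. Theorems \ref{thm:lower} and
\ref{thm:factor} follow from a single construction, given in Section
\ref{sec:lower}. Theorem \ref{thm:weyl} is proved in Section \ref{sec:weyl}.

\section{Some general facts about eigenvalues and quantization errors}
\label{sec:general}

Let $\cE$ be a nonnegative quadratic form on a vector space $H$ of functions
which have traces in $L^2(\Sigma)$. We set
$$\sigma_k(\cE)=\inf_E\max_{0\ne u\in E}\frac{\cE(u)}{\int_\Sigma u^2},$$
where $E$ runs over the $(k+1)$-dimensional subspaces of $H$ on which the
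trace is injective. For the Dirichlet energy on $H^1(M)$ this is
$\sigma_k(M)$. If $\cE(u)\ge t\int_\Sigma u^2$ on a subspace of codimension
at most $k$, then $\sigma_k(\cE)\ge t$.

\begin{lemma}\label{lem:lsc}
Let $Z$ be a compact Riemannian manifold with $\Sigma\subset\partial Z$, and
let $\cE$ be a form on a subspace $H\subset H^1(Z)$. Let $\cE_j$ be forms on
spaces $H_j$, with linear maps $T_j:H_j\to H^1(Z)$ that preserve traces on
$\Sigma$. Suppose that, along any subsequence, whenever
$\cE_j(u_j)+\int_\Sigma u_j^2$ is bounded:
\begin{enumerate}
\item $T_ju_j$ is bounded in $H^1(Z)$;
\item if $T_ju_j\rightharpoonup u$, then $u\in H$ and
$\cE(u)\le\liminf\cE_j(u_j)$.
\end{enumerate}
Then $\sigma_k(\cE)\le\liminf\sigma_k(\cE_j)$ for each $k$.
\end{lemma}

\begin{proof}
We may assume that $\sigma_k(\cE_j)\to s<\infty$. Choose bases
$u_j^0,\dots,u_j^k$ of almost optimal subspaces, with orthonormal traces.
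Along a subsequence, $T_ju_j^i\rightharpoonup u^i$. The trace operator is
compact, so the $u^i$ have orthonormal traces. By (2), each $u$ in their span
satisfies $\cE(u)\le s\int_\Sigma u^2$.
\end{proof}

\begin{lemma}\label{lem:Q}
The following estimates hold.
\begin{enumerate}
\item If $|\Sigma\cap B(x,r)|\le\Theta r^{n-1}$ for all $x$ and $r$, then
$$Q_k(\Sigma)\ge\frac{n-1}{n+1}|\Sigma|\Big(\frac{|\Sigma|}{\Theta k}\Big)^{2/(n-1)}.$$
\item If $\Sigma$ bounds a bounded domain $\Omega\subset\R^n$, then
$$Q_k(\Sigma)\ge c(n)|\Omega|^{(n+1)/n}k^{-2/(n-1)}.$$
\item If $n=2$ and $\Sigma$ has $b<k$ components, then
$Q_k(\Sigma)\le\frac{|\Sigma|^3}{12(k-b)^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use
$Q_k(\Sigma)\ge\int_0^\infty2r(|\Sigma|-k\Theta r^{n-1})_+\,dr$.

For (2) we argue as in \cite{CGG}. The optimal points may be taken in $\R^n$.
Write $|\Omega|=|\B^n|R^n$, and remove from $\Omega$ the balls of radius $r$
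around these points, where $kr^{n-1}=R^{n-1}/4$. What remains has volume at
least $\frac34|\Omega|$, hence perimeter at least
$\frac34|\Sp^{n-1}|R^{n-1}$. The spheres contribute at most
$\frac14|\Sp^{n-1}|R^{n-1}$, so $Q_k(\Sigma)\ge\frac12|\Sp^{n-1}|R^{n-1}r^2$.

For (3), cut $\Sigma$ into at most $k$ arcs of length at most
$|\Sigma|/(k-b)$ and use their midpoints.
\end{proof}

\section{Upper bounds in terms of the quantization error}\label{sec:upper}

\subsection{A measure built from the eigenfunctions}
Fix $M\in\cM(\Sigma)$ and $k\ge1$. Let $u_0,\dots,u_{k-1}$ be the first $k$
Steklov eigenfunctions, orthonormal in $L^2(\Sigma)$. The measure
$$\mu=(u_0^2+\dots+u_{k-1}^2)\,dV_\Sigma$$
on $\R^m$ has total mass $k$ and no atoms. We regard it as a fractional choice
of $k$ points. We first show that, on average, a point of $\Sigma$ finds
$\mu$-mass $1/2$ close by. We then replace $\mu$ by $k$ genuine points.

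\begin{lemma}\label{lem:local}
Each Lipschitz function $f$ on $M$ satisfies
$$\sigma_k\big(1-\mu\{f\ne0\}\big)\int_\Sigma f^2\le\int_M|\nabla f|^2.$$
\end{lemma}

\begin{proof}
Harmonic extensions minimize the energy, so
$$\int_M|\nabla f|^2\ge\sigma_k\Big(\int_\Sigma f^2
-\sum_{j<k}\Big(\int_\Sigma fu_j\Big)^2\Big).$$
By the Cauchy--Schwarz inequality, the sum is at most
$\mu\{f\ne0\}\int_\Sigma f^2$.
\end{proof}

Given a linear map $F:\R^m\to\R^p$ and $\theta\in(0,1)$, define
$$\rho_{F,\theta}(x)=\min\big\{r\ge0:\mu\{y:|F(y-x)|\le r\}\ge\theta\big\}.$$
Then $|\rho_{F,\theta}(x)-\rho_{F,\theta}(x')|\le|F(x-x')|$, and
\begin{equation}\label{eq:open}
\mu\{y:|F(y-x)|<\rho_{F,\theta}(x)\}\le\theta.
\end{equation}
On $M$ we write $|dF|^2=\sum_i|Fe_i|^2$, where $(e_i)$ is an orthonormal
basis of the tangent space.

\begin{lemma}\label{lem:radius}
We have
$$(1-\theta)\,\sigma_k\int_\Sigma\rho_{F,\theta}^2\le(10p+47)\int_M|dF|^2.$$
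\end{lemma}

\begin{proof}
We localize $h=\rho_{F,\theta}$ at all positions and scales simultaneously.
Let $\psi$ be the multiple of $(1-4|z|^2)_+$ which has norm one in
$L^2(\R^p)$. Integration in polar coordinates gives
\begin{equation}\label{eq:psi}
\int_{\R^p}\psi\,\partial_v\psi=0,\qquad
\int_{\R^p}(\partial_v\psi)^2=2(p+4)|v|^2\qquad(v\in\R^p).
\end{equation}
Let $b(s)=s(1-s)_+$, with $b(\infty)=0$. Then
$$\int_0^1b^2s\,ds=\frac1{60},\qquad\int_0^1(b')^2s^3\,ds=\frac7{60},\qquad
\int_0^1b^2\,\frac{ds}s=\frac1{12}.$$
For $r>0$ and $z\in\R^p$, consider the Lipschitz function
$$f_{r,z}(x)=b\Big(\frac r{h(x)}\Big)\,r^{-p/2}\,\psi\Big(\frac{Fx-z}r\Big).$$
If it is nonzero at $x$ and at $y$, then $|F(y-x)|<r<h(x)$. Hence
$\mu\{f_{r,z}\ne0\}\le\theta$ by \eqref{eq:open}, and Lemma \ref{lem:local}
gives
\begin{equation}\label{eq:frz}
(1-\theta)\sigma_k\int_\Sigma f_{r,z}^2\le\int_M|\nabla f_{r,z}|^2.
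\end{equation}
We integrate this against $dz\,r\,dr$. Where $h(x)=0$, each $f_{r,z}$
vanishes near $x$. Elsewhere, the substitution $s=r/h(x)$ gives
$$\iint f_{r,z}(x)^2\,dz\,r\,dr=\frac{h(x)^2}{60}.$$
At almost every $x\in M$ we have $|\nabla h|\le|dF|$. By \eqref{eq:psi} the
mixed term in $|\nabla f_{r,z}|^2$ has integral zero in $z$, and
\begin{align*}
\iint|\nabla f_{r,z}(x)|^2dz\,r\,dr
&\le|\nabla h|^2\int_0^1(b')^2s^3\,ds+2(p+4)|dF|^2\int_0^1b^2\,\frac{ds}s\\
&\le\frac{10p+47}{60}|dF|^2.
\end{align*}
The result follows from \eqref{eq:frz} and Fubini's theorem.
\end{proof}

Let $\rho=\rho_{\mathrm{Id},1/2}$. The logarithm in the next lemma comes from
a random projection, as it does in the higher-order Cheeger inequalities of
\cite{LOT}.

\begin{lemma}\label{lem:rho}
Let $m'$ be the dimension of the affine hull of $\Sigma$. There is an
absolute constant $C$ such that
$$\sigma_k\int_\Sigma\rho^2\le C\,n\min\{m',\log(k+1)\}\,|M|.$$
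\end{lemma}

\begin{proof}
If $F$ is the orthogonal projection onto the direction of the affine hull,
then $\rho_{F,1/2}=\rho$ on $\Sigma$ and $|dF|^2\le n$. Lemma
\ref{lem:radius} gives the bound involving $m'$.

Now let $p=\lceil\log_2(8k)\rceil$, and let $F$ be a $p\times m$ matrix with
independent centered Gaussian entries of variance $1/p$. Then
$\mathbb E|dF|^2=n$, and for each unit vector $v$,
$$\mathbb P\big(|Fv|\le\tfrac14\big)\le e^{p/4}\,\mathbb E\,e^{-4p|Fv|^2}
=(e^{1/4}/3)^p\le2^{-p}\le\frac1{8k}.$$
Fix $x\in\Sigma$. The set
$\{y:|y-x|\ge\rho(x),\ |F(y-x)|\le\rho(x)/4\}$
has expected $\mu$-measure at most $1/8$. With probability at least $1/2$ its
measure is less than $1/4$. In that case \eqref{eq:open}, applied to $\rho$,
gives $\mu\{y:|F(y-x)|\le\rho(x)/4\}<3/4$, so that
$\rho_{F,3/4}(x)\ge\rho(x)/4$. Therefore
$\rho(x)^2\le32\,\mathbb E\,\rho_{F,3/4}(x)^2$. Taking expectations in Lemma
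\ref{lem:radius} yields $\sigma_k\int_\Sigma\rho^2\le128(10p+47)n|M|$.
\end{proof}

\subsection{Proof of the upper bound}
To pass from $\mu$ to $k$ points, we adapt the rounding scheme of Charikar,
Guha, Tardos and Shmoys \cite{CGTS} for the $k$-median problem.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We select at most $2k$ points and then discard the surplus.

\medskip\noindent\textbf{First step.}
The function $\rho$ is continuous and positive. Let $x_1$ minimize it on
$\Sigma$. Inductively, let $x_{i+1}$ minimize it on the compact set
$$\{x\in\Sigma:|x-x_j|\ge3\rho(x)\text{ for all }j\le i\},$$
as long as this set is nonempty. The numbers $\rho(x_i)$ are nondecreasing,
so $|x_i-x_j|\ge3\max\{\rho(x_i),\rho(x_j)\}$ for $i\ne j$. The closed balls
$\overline B(x_i,\rho(x_i))$ are thus disjoint, and each has $\mu$-measure at
least $1/2$. Hence the process ends with a set $X=\{x_1,\dots,x_N\}$ such that
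$$N\le2k,\qquad\dist(x,X)\le3\rho(x)\quad\text{for all }x\in\Sigma.$$
If $N\le k$, Lemma \ref{lem:rho} finishes the proof. Assume that $N>k$.

\medskip\noindent\textbf{Second step.}
Let $s_i=\min_{j\ne i}|x_i-x_j|$. The open balls $B_i=B(x_i,s_i/2)$ are
disjoint, and $B_i\supset\overline B(x_i,\rho(x_i))$. The numbers
$t_i=2(1-\mu(B_i))_+$ therefore satisfy
$$0\le t_i\le1,\qquad\sum_it_i\ge2(N-k).$$
Let $\phi_i(x)=(s_i/2-|x-x_i|)_+$ and $a_i=\int_\Sigma\phi_i^2$. By Lemma
\ref{lem:local}, $\sigma_kt_ia_i\le2|M\cap B_i|$. Let $I$ consist of the
$2(N-k)\le N$ indices for which $a_i$ is smallest. Then
\begin{equation}\label{eq:cheap}
\sum_{i\in I}a_i\le\sum_{i=1}^Nt_ia_i\le\frac{2|M|}{\sigma_k}.
\end{equation}

\medskip\noindent\textbf{Third step.}
Consider a spanning tree on $X$ of least total length. It joins each $x_i$ to
a point at distance $s_i$. Otherwise we could add such an edge and delete the
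other edge at $x_i$ in the resulting cycle, which would shorten the tree.
Color the vertices with two colors, so that adjacent vertices have different
colors. Choose $I'\subset I$ consisting of $N-k$ indices of the same color,
and let $X'=\{x_i:i\notin I'\}$. This set has $k$ points, and
$\dist(x_i,X')=s_i$ for $i\in I'$.

Let $x\in\Sigma$, and let $x_i$ be a point of $X$ nearest to $x$. If
$i\in I'$, then
$$\dist(x,X')\le|x-x_i|+s_i\le3|x-x_i|+2\phi_i(x).$$
In all cases, therefore, $\dist(x,X')\le9\rho(x)+2\sum_{j\in I}\phi_j(x)$.
Since $\phi_i\phi_j=0$ for $i\ne j$, Inequality \eqref{eq:cheap} gives
$$Q_k(\Sigma)\le162\int_\Sigma\rho^2+\frac{16|M|}{\sigma_k}.$$
We conclude by Lemma \ref{lem:rho}.
\end{proof}

\section{Submanifolds with large eigenvalues}\label{sec:lower}

From now on $m>n$. The metric induced by $\R^m$ on a submanifold $M$ is
denoted by $g_0$. A measurable metric $g$ on $M$ is called \emph{admissible}
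if $g_0\le g\le Kg_0$ for some constant $K$. We write $|M|_g$ for its volume
and $\cE_g(u)=\int_M|\nabla u|_g^2\,dV_g$ for its energy. The measure on
$\Sigma$ is always the one induced by $\R^m$.

\subsection{Enlarging the metric}
We use the following result of Nash \cite{Na} and Kuiper \cite{Ku}.
\emph{Let $M\in\cM(\Sigma)$, and let $h$ be a smooth positive semidefinite
symmetric $2$-tensor on $M$ which vanishes near $\Sigma$. Then there are
smooth embeddings $M\to\R^m$, equal to the inclusion near $\Sigma$, whose
induced metrics converge uniformly to $g_0+h$.} This is one stage of their
construction. The tensor $h$ is approximated by a finite sum of forms
$a^2d\psi^2$ supported in interior coordinate balls, and each of these is
added by a corrugation of the corresponding ball.

\begin{lemma}\label{lem:NK}
Let $g$ be an admissible metric on $M\in\cM(\Sigma)$. There exist
$M_j\in\cM(\Sigma)$ such that $|M_j|\to|M|_g$ and
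$\liminf\sigma_k(M_j)\ge\sigma_k(\cE_g)$.
\end{lemma}

\begin{proof}
By mollifying in charts and cutting off near $\Sigma$, we write $g-g_0$ as
the almost everywhere limit of uniformly bounded tensors $h$ as above. We
obtain embeddings, equal to the inclusion near $\Sigma$, whose metrics $g_j$
are uniformly comparable to $g_0$ and converge to $g$ almost everywhere. By
dominated convergence, $|M|_{g_j}\to|M|_g$, and
$\cE_g(u)\le\liminf\cE_{g_j}(u_j)$ whenever $u_j\rightharpoonup u$ in
$H^1(M)$. Now apply Lemma \ref{lem:lsc}.
\end{proof}

\subsection{Attaching handles}
A cylinder of length $L$ and cross-sectional volume $\kappa L$ has
conductance $\kappa$ and volume $\kappa L^2$. We will join many pairs of
points by such cylinders. That thin handles produce nonlocal energies in the
limit is familiar from homogenization theory; see for instance \cite{Kh}. Our
task is to embed them and to keep track of their volume.

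\begin{prop}\label{prop:handles}
Let $M_0\subset\R^m$ be a compact $n$-dimensional submanifold with boundary
$\Sigma$, each component of which meets $\Sigma$, and let $g$ be an
admissible metric on $M_0$. Let $S$ be the union of $\Sigma$ and a closed,
possibly empty, hypersurface in the interior of $M_0$, with the measure
induced by $\R^m$. Given a finite Borel partition $(V_i)$ of $S$, let $\Pi$ be
the operator which replaces a function by its mean on each $V_i$. For $t>0$,
set
$$\cE(u)=\cE_g(u)+t\int_S(u-\Pi u)^2,\qquad u\in H^1(M_0).$$
Then for each $k\ge1$ and $\eps>0$ there is $M\in\cM(\Sigma)$ such that
$$\sigma_k(M)\ge\sigma_k(\cE)-\eps,\qquad
|M|\le|M_0|_g+t\int_S|x-\Pi x|^2+\eps.$$
\end{prop}

\begin{proof}
Ignoring null cells, let $J=t\sum_i|V_i|^{-1}\mathbf 1_{V_i\times V_i}$. Then
\begin{equation}\label{eq:J}
t\int_S(u-\Pi u)^2=\frac12\iint_{S\times S}J(x,y)(u(x)-u(y))^2.
\end{equation}
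For small $\delta>0$ we construct $M_\delta\in\cM(\Sigma)$ with an admissible
metric $g_\delta$. By Lemma \ref{lem:NK}, it suffices to prove the two
inequalities for $(M_\delta,g_\delta)$ in the limit $\delta\to0$. The
constants $c,C$ below do not depend on $\delta$.

\medskip\noindent\textbf{First step.}
We choose the places where the handles are attached. Let $W_1,\dots,W_N$ be
the Voronoi cells of a maximal $\delta$-separated subset of $S$. Then
$N\le C\delta^{1-n}$, and each cell has diameter at most $2\delta$ and
contains a ball of $S$ of radius $\delta/2$. Put $r=c\delta^2$. If $c$ is
small, there is room for points $z_{ab}\in W_a$, one for each $b\ne a$, such
that all the Euclidean balls $B(z_{ab},10r)$ are disjoint and
$S\cap B(z_{ab},10r)\subset W_a$. With
$\kappa_{ab}=\iint_{W_a\times W_b}(J+\delta)$, we have
\begin{equation}\label{eq:kappa}
0<\kappa_{ab}\le Cr^{n-1},\qquad N^2\le Cr^{1-n}.
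\end{equation}
Let $\gamma_{ab}$ be a unit speed geodesic of $(M_0,g_0)$ which leaves $S$
orthogonally at $z_{ab}$. In Fermi coordinates $(s,y)$ along it, define
$$T_{ab}=\{r<s<2r,\ |y|<r\},\qquad D_{ab}=\{s=r,\ |y|\le r\}.$$
Let $p_{ab}=\gamma_{ab}(3r/2)$ and $U_{ab}=M_0\cap B(z_{ab},4r)$. After
rescaling by $1/r$, the set $U_{ab}$ is uniformly close to a flat ball or
half-ball, and $T_{ab}$ to a fixed cylinder in its interior.

\medskip\noindent\textbf{Second step.}
We construct $M_\delta$. For $a<b$, join $p_{ab}$ to $p_{ba}$ by an arc in
$\R^m$ which begins and ends with segments of length $6r$ normal to $M_0$,
and which otherwise stays at distance more than $5r$ from $S$. Because $S$
has codimension at least two, this can be done with length at most
$|z_{ab}-z_{ba}|+o(1)$, uniformly in $a,b$. Indeed, given a small $\eta>0$,
fix a finite $\eta$-dense subset of the boundary of the $\eta$-neighborhood
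of $S$. Join its points in pairs by arcs which miss $S$ and are at most
$\eta$ longer than the segments. For small $r$ these finitely many arcs are
at distance more than $5r$ from $S$. They are reached by paths of length
$O(\eta)$ which move radially away from $S$ and then along that boundary.

Since $m\ge3$, a small perturbation makes the arcs smooth, embedded, pairwise
disjoint and transverse to $M_0$ away from their ends. They cross $M_0$ at
finitely many points (at none if $m>n+1$). Around these points choose small
open geodesic balls $O_i\subset M_0$, of total volume at most $\delta$, whose
doubles are disjoint from each other, from $S$ and from all $U_{ab}$. Cut the
arcs at each crossing, and move one of the two new endpoints slightly within
$O_i$. We now have disjoint arcs which meet $M_0$ only at their endpoints,
where they are not tangent to it. For each of them, remove two tiny discs
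around the endpoints and glue in smoothly a thin tube
$\Sp^{n-1}\times[0,1]$ which follows the arc.

The resulting embedded submanifold $M_\delta$ has boundary $\Sigma$. It is
connected, because all pairs of cells have been joined. It contains
$$M^\circ=M_0\setminus\Big(\bigcup T_{ab}\cup\bigcup O_i\Big).$$
By \eqref{eq:kappa}, $|M_0\setminus M^\circ|\le Cr+\delta$, and with thin
enough tubes also $|M_\delta\setminus M^\circ|\to0$. Running along the tubes,
we find disjoint smooth embedded curves $\beta_{ab}$ in $M_\delta$ from
$\gamma_{ab}(r)$ to $\gamma_{ba}(r)$, of lengths
$\ell_{ab}\le|z_{ab}-z_{ba}|+o(1)$. They meet $M^\circ$ only at their
endpoints, and in the parts $s\le5r/4$ of $T_{ab}$ and $T_{ba}$ they coincide
with the axes.

\medskip\noindent\textbf{Third step.}
We construct $g_\delta$. Fix $a<b$ and drop these indices. Parametrize
$\beta$ by arc-length and trivialize its normal bundle in $M_\delta$ by
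parallel transport. Let $w:[0,\ell]\to\R$ be equal to $r$ at both ends, equal
to a small constant $w_0$ on $[r/8,\ell-r/8]$, and affine in between. Define a
\emph{strip} in $M_\delta$ by
$$\Phi(s,y)=\exp_{\beta(s)}(w(s)y),\qquad(s,y)\in[0,\ell]\times\B^{n-1}.$$
For small $w_0$ the strips are embedded and pairwise disjoint, and each meets
$M^\circ$ only in its ends $D_{ab}$ and $D_{ba}$.

On the two end pieces, where $w$ is not constant, we have
$\Phi^*g_0\le C(ds^2+r^2|dy|^2)$. We define $g_\delta$ there to be the
right-hand side. On the middle piece we set
$$g_\delta=(1+\delta)^2ds^2+R^2|dy|^2,$$
where $L=(1+\delta)(\ell-r/4)$ and $|\B^{n-1}|R^{n-1}=\kappa L$. On this
piece $\Phi^*g_0\to ds^2$ uniformly as $w_0\to0$, so $g_\delta\ge\Phi^*g_0$
once $w_0$ is small. Finally, let $g_\delta=g$ on $M^\circ$, and
$g_\delta=g_0$ on the rest of $M_\delta$. This metric is admissible.

A strip has volume at most $\kappa L^2+Cr^n$. By \eqref{eq:kappa} and
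\eqref{eq:J},
$$|M_\delta|_{g_\delta}\le|M_0|_g+\frac12\iint J|x-y|^2+o(1)
=|M_0|_g+t\int_S|x-\Pi x|^2+o(1).$$
For $u\in H^1(M_\delta)$, let $u_{ab}$ be the mean of $u$ on $D_{ab}$ with
respect to $dy$. By the Cauchy--Schwarz inequality applied to $\partial_su$,
the energy of $u$ on the strip is at least
\begin{equation}\label{eq:strip}
\frac{(u_{ab}-u_{ba})^2}{\kappa_{ab}^{-1}+Cr^{2-n}}
\ge\frac{\kappa_{ab}(u_{ab}-u_{ba})^2}{1+Cr}.
\end{equation}

\medskip\noindent\textbf{Fourth step.}
We verify the hypotheses of Lemma \ref{lem:lsc} with $Z=M_0$. Let $u^\delta$
have bounded $g_\delta$-energy and bounded norm in $L^2(\Sigma)$. Restrict it
to $M^\circ$ and extend it harmonically to the holes $T_{ab}$ and $O_i$,
obtaining $\tilde u^\delta\in H^1(M_0)$. After rescaling, each hole is
uniformly close to one of two fixed shapes, and the holes are surrounded by
disjoint connected shells of proportional size. The extension and Poincar\'e
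inequalities in these shells give
$\int_{M_0}|\nabla\tilde u^\delta|^2\le C\int_{M^\circ}|\nabla u^\delta|^2$.
Each component of $M_0$ meets $\Sigma$, so $\tilde u^\delta$ is bounded in
$H^1(M_0)$.

Suppose that $\tilde u^\delta\rightharpoonup u$. The volume of the holes
tends to zero, so
$\mathbf 1_{M^\circ}d\tilde u^\delta\rightharpoonup du$ in $L^2$, and
\begin{equation}\label{eq:bulk}
\cE_g(u)\le\liminf\int_{M^\circ}|\nabla u^\delta|_g^2\,dV_g.
\end{equation}
Let $v_a$ be the mean of $u^\delta$ on $W_a$, and let $v^\delta$ be the
function equal to $v_a$ on $W_a$. By compactness of the trace, $u^\delta\to u$
in $L^2(S)$. Since the cells shrink, $v^\delta\to u$ in $L^2(S)$ as well. The
rescaled trace and Poincar\'e inequalities in $U_{ab}$ give
$$r^{n-1}(u^\delta_{ab}-v_a)^2\le Cr\int_{U_{ab}}|\nabla\tilde u^\delta|^2
+C\int_{S\cap U_{ab}}(u^\delta-v^\delta)^2.$$
Summing and using \eqref{eq:kappa}, we get
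$\sum_{a\ne b}\kappa_{ab}(u^\delta_{ab}-v_a)^2\to0$. Hence
$\sum_{a<b}\kappa_{ab}(u^\delta_{ab}-u^\delta_{ba})^2$ has the same limit as
$$\sum_{a<b}\kappa_{ab}(v_a-v_b)^2
=\frac12\iint(J+\delta)\big(v^\delta(x)-v^\delta(y)\big)^2,$$
namely $t\int_S(u-\Pi u)^2$. Together with \eqref{eq:strip} and
\eqref{eq:bulk}, this shows that $\cE(u)\le\liminf\cE_{g_\delta}(u^\delta)$.
Lemma \ref{lem:lsc} now gives
$\sigma_k(\cE)\le\liminf\sigma_k(\cE_{g_\delta})$.
\end{proof}

\subsection{Proof of the lower bound for an arbitrary boundary}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Apply Proposition \ref{prop:handles} with $g=g_0$ and $S=\Sigma$, partitioned
into the Voronoi cells of $k$ points which realize $Q_k(\Sigma)$. The mean
minimizes the quadratic deviation on each cell, so
$\int_\Sigma|x-\Pi x|^2\le Q_k(\Sigma)$. Since $\Pi$ has rank at most $k$, we
have $\sigma_k(\cE)\ge t$. For each $t<(V-|M_0|)/Q_k(\Sigma)$ and each small
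$\eps$, we obtain $M$ with $|M|\le V$ and $\sigma_k(M)\ge t-\eps$. This is the
first assertion. Letting $V\to\infty$ gives $A_k(\Sigma)Q_k(\Sigma)\ge1$, and
the other half of \eqref{eq:twosided} is Theorem \ref{thm:upper}.
\end{proof}

\subsection{Proof of the optimality of the dimensional factor}
The boundary will approximate a product of spheres. This product plays the
role that the hypercube has in \cite{LOT}.

\begin{proof}[Proof of Theorem \ref{thm:factor}]
Set
$$q=\Big\lfloor\frac{\min\{m-1,\log_4k\}}n\Big\rfloor\ge1,\qquad d=qn,\qquad
N=\lfloor4^{-d}k\rfloor\ge1.$$
Then $d<m$, $d\ge c\min\{m,\log(k+1)\}$ and $4^dN\le k\le2\cdot4^dN$.

\medskip\noindent\textbf{First step.}
Equip $Y=(\Sp^{n-1})^q\subset\R^d$ with its uniform probability measure.
Given a small $\eta>0$, partition $\Sp^{n-1}$ into Borel sets $U_1,\dots,U_p$
of equal measure and diameter at most $\eta$, and pick $z_i\in U_i$. For each
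position $b\in\{1,\dots,q\}$ and each choice of indices $(a_j)_{j\ne b}$,
consider the flat ball
$$\{z_{a_1}\}\times\dots\times\B^n\times\dots\times\{z_{a_q}\}\subset\R^d,$$
with $\B^n$ in position $b$. Make these balls disjoint by translating them
through distinct distances less than $\eta$ in the direction $e_{d+1}$. Call
their union $M'$, and let $\Sigma'=\partial M'$.

For $a\in\{1,\dots,p\}^q$, let $V_a\subset\Sigma'$ be the union over $b$ of
the translated sets
$\{z_{a_1}\}\times\dots\times U_{a_b}\times\dots\times\{z_{a_q}\}$. The $V_a$
partition $\Sigma'$ into sets of equal measure and diameter at most $2\eta$.
We match $V_a$ with the cell $U_{a_1}\times\dots\times U_{a_q}$ of $Y$.
Points of matched cells are within $\eta\sqrt{q+1}$ of each other.

Let $M_0$ consist of $N$ translates of $M'$ at mutual distances greater than
$\sqrt q$. Let $\Sigma=\partial M_0$, partitioned by the translates of the
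$V_a$. Note that $|M_0|=|\Sigma|/n$.

\medskip\noindent\textbf{Second step.}
Let $\cE$ be the form of Proposition \ref{prop:handles} with $g=g_0$,
$S=\Sigma$ and $t=d+n$. We estimate it on one copy $M'$, using the normalized
measure on $\Sigma'$ for norms and inner products. Let $\Lambda$ be the
operator on $L^2(\Sp^{n-1})$ which multiplies spherical harmonics of degree
$\ell$ by $\min\{\ell,d\}$, and let it act on each sphere of $\Sigma'$. It is
bounded above by $d$ and by the Dirichlet-to-Neumann map of $\B^n$. With
$v=\Pi u$, it follows that
$$\frac1{|\Sigma'|}\int_{M'}|\nabla u|^2\ge\langle\Lambda u,u\rangle
\ge\tfrac12\langle\Lambda v,v\rangle-d\,\|u-v\|^2.$$
Through the matching of cells, $v$ is also a function on $Y$ with the same
norm, and
$$\langle\Lambda v,v\rangle=\frac1q\sum_{b=1}^q\langle\Lambda_bv,v\rangle_{L^2(Y)},$$
where $\Lambda_b$ is $\Lambda$ acting on the $b$-th factor. Products of
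spherical harmonics diagonalize $\sum_b\Lambda_b$. The eigenvalue is at least
$d$ unless the total degree is less than $d$, and the polynomials of degree
less than $d$ on $\R^d$ form a space of dimension $\binom{2d-1}d\le4^d$. Under
at most $4^d$ linear conditions on $u$ we therefore have
$\langle\Lambda v,v\rangle\ge n\|v\|^2$, and so
$$\frac{\cE(u)}{|\Sigma'|}\ge\frac n2\|v\|^2+n\|u-v\|^2\ge\frac n2\|u\|^2.$$
Imposing these conditions on all $N$ copies shows that
$\sigma_k(\cE)\ge n/2$. Also $t\int_\Sigma|x-\Pi x|^2\le4t\eta^2|\Sigma|$.
For small $\eta$, Proposition \ref{prop:handles} provides $M\in\cM(\Sigma)$
with
\begin{equation}\label{eq:example}
\sigma_k(M)\ge n/3,\qquad|M|\le2|\Sigma|/n.
\end{equation}

\medskip\noindent\textbf{Third step.}
Let $\alpha=2^{-14}$ and $x\in\R^d$. If $y\in Y$ and
$|y-x|\le\alpha\sqrt{q/2}$, then $|y_b-x_b|\le\alpha$ for at least $q/2$ of
the factors. These events are independent. Each has probability at most
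$\alpha^{n-1}\le\alpha^{n/2}$, because the perimeter of convex sets is
monotone under inclusion. A ball of radius $\alpha\sqrt{q/2}$ thus has measure
at most $2^q\alpha^{d/4}\le8^{-d}$ in $Y$.

For small $\eta$, it follows that a ball of radius $\alpha\sqrt q/2$ in
$\R^m$ meets $\Sigma$ in measure at most $8^{-d}|\Sigma|/N$. Any $k$ such
balls cover at most $2^{1-d}|\Sigma|\le|\Sigma|/2$. Hence
$Q_k(\Sigma)\ge\alpha^2q|\Sigma|/8$, and \eqref{eq:example} gives
$A_k(\Sigma)Q_k(\Sigma)\ge\alpha^2nd/48$.
\end{proof}

\section{Asymptotics of the optimal constant}\label{sec:weyl}

\subsection{A weighted eigenvalue problem}
In this section $d=n-1$ and $I=[0,1]^d$. A \emph{weight} is a measurable
function $w$ which lies between two positive constants. For $\Omega=I$ or
$\Omega=\Sigma$, let $\lambda_0(\Omega,w)\le\lambda_1(\Omega,w)\le\cdots$ be
the eigenvalues associated with the quotient
$\int_\Omega w|\nabla u|^2/\int_\Omega u^2$ on $H^1(\Omega)$. The constant in
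Theorem \ref{thm:weyl} is
$$c_n:=\sup_{k\ge1}\ \sup_w\frac{\lambda_k(I,w)}{k^{2/d}\int_Iw}.$$

\begin{lemma}\label{lem:cn}
We have $W_n\le c_n\le(\frac{n+1}2)^{2/d}W_n$ and $c_2=12$.
\end{lemma}

\begin{proof}
Weyl's law for $w=1$ gives $c_n\ge W_n$. The upper bound is obtained by
Kr\"oger's method \cite{Kr}. Let $\int_Iw=1$, let $P$ be the projection onto
the first $k$ eigenfunctions, and let $e_\xi(x)=e^{i\xi\cdot x}$. Then
$\lambda_k(1-\|Pe_\xi\|^2)\le|\xi|^2$. By Plancherel's theorem,
$$(2\pi)^dk=\int_{\R^d}\|Pe_\xi\|^2d\xi\ge
\int_{\R^d}\Big(1-\frac{|\xi|^2}{\lambda_k}\Big)_+d\xi
=\frac{2|\B^d|}{d+2}\lambda_k^{d/2}.$$

Now let $d=1$. We use the parabolic profile found by Troesch \cite{Tr} for
the sloshing problem in a shallow canal. For $w=x(1-x)+\eps$, comparison with
Legendre's equation gives $\lambda_1\ge2$, while $\int_Iw=1/6+\eps$. Thus
$c_2\ge12$.

Conversely, let $\int_Iw=1$ and $K>k^2$. Starting from $0$, repeatedly cut off
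the shortest nontrivial interval $I_j$ such that $\int_{I_j}w=K|I_j|^3$. After
finitely many steps at most one interval is left, and it satisfies
$\int_{I_j}w\ge K|I_j|^3$. If there are $N$ intervals in all, then
$1\ge K\sum|I_j|^3\ge K/N^2$, so $N\ge k+1$. For $j\le k$ and $u$ affine on
$I_j$,
$$\int_{I_j}w(u')^2=K|I_j|^3(u')^2\le12K\int_{I_j}u^2.$$
The continuous functions which are affine on $I_1,\dots,I_k$ and constant
afterwards form a space of dimension $k+1$. Hence $\lambda_k\le12K$, and we
let $K\to k^2$.
\end{proof}

\begin{lemma}\label{lem:weight}
Each weight $w$ on $\Sigma$ satisfies
$A_k(\Sigma)\ge\lambda_k(\Sigma,w)/\int_\Sigma w$.
\end{lemma}

\begin{proof}
Fix $M_0\in\cM(\Sigma)$ and $\eps>0$. Equip $Z=\Sigma\times[0,1]$ with the
metric $g_Z=(1+\eps)g_\Sigma+w(x)^2ds^2$. For a large integer $j$, identify
$Z$ with the collar of width $j^{-2}$ in $M_0$ by rescaling the normal
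coordinate. The metric $g$ equal to $g_Z$ on the collar and to $g_0$ elsewhere
is then admissible. Let $S=\Sigma\times\{0,1/j,\dots,1\}$. Partition $\Sigma$
into sets $W$ of diameter at most $j^{-2}$, and $S$ into the sets
$S\cap(W\times[0,1])$. Let $\cE_j$ be the form of Proposition
\ref{prop:handles} with $t=j$. Then $t\int_S|x-\Pi x|^2=O(j^{-2})$.

Suppose that $\cE_j(u_j)+\int_\Sigma u_j^2$ is bounded. Then $u_j$ is bounded
in $H^1(Z)$. Since $\Pi u_j$ takes the same value at $(x,0)$ and at
$(x,i/j)$, we have, in $L^2(\Sigma)$,
$$\|u_j(\cdot,i/j)-u_j(\cdot,0)\|^2\le C/j,\qquad
\|u_j(\cdot,s)-u_j(\cdot,s')\|^2\le C|s-s'|.$$
Any weak limit $u$ is therefore independent of $s$, and its $g_Z$-energy is
$(1+\eps)^{d/2-1}\int_\Sigma w|\nabla u|^2$. Lemma \ref{lem:lsc} and
Proposition \ref{prop:handles} give
$$A_k(\Sigma)\ge\frac{(1+\eps)^{d/2-1}\lambda_k(\Sigma,w)}
{|M_0|+(1+\eps)^{d/2}\int_\Sigma w}.$$
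Multiply $w$ by a constant tending to infinity, and then let $\eps\to0$.
\end{proof}

\subsection{Proof of the asymptotic formula}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
By scaling, we may assume that $|\Sigma|=1$. Fix a small $\eps>0$. For some
large $N$, divide $I$ into $N^d$ equal cubes $I_i$, and choose disjoint
compact sets $K_i\subset\Sigma$ with diffeomorphisms $\varphi_i:K_i\to I_i$
such that $\|d\varphi_i\|,\|d\varphi_i^{-1}\|\le1+\eps$. To find them, cover
most of $\Sigma$ by finitely many disjoint, almost isometric charts, and pack
these with cubes of side slightly less than $1/N$. The complement
$R=\Sigma\setminus\bigcup K_i$ has Lipschitz boundary, and $|R|\le d\eps$.
Below, $C$ depends only on $n$.

\medskip\noindent\textbf{First step.}
We prove the lower bound. Choose $k_0$ and $w_0$ such that $\int_Iw_0=1$ and
$\lambda_{k_0}(I,w_0)\ge(1-\eps)c_nk_0^{2/d}$, and extend $w_0$ periodically
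to $\R^d$. For a multiple $L$ of $N$, let $w=w_0(L\varphi_i)$ on $K_i$ and
$w=1$ on $R$. Then $\int_\Sigma w\le1+C\eps$. Each of the $L^d$ period cells
has at most $k_0$ Neumann eigenvalues below
$$\lambda^{(L)}=(1+\eps)^{-2d-2}L^2\lambda_{k_0}(I,w_0).$$
By Weyl's law, $R$ has at most $C\eps k_0L^d$ such eigenvalues when $L$ is
large. Neumann bracketing gives $\lambda_k(\Sigma,w)\ge\lambda^{(L)}$ whenever
$k\ge(1+C\eps)k_0L^d$. For each large $k$, take the largest $L$ with this
property. Lemma \ref{lem:weight} yields
$$\liminf_{k\to\infty}k^{-2/d}A_k(\Sigma)\ge(1-C\eps)c_n.$$

\medskip\noindent\textbf{Second step.}
For the upper bound we transplant test functions from $I$ to $\R^m$. Let
$\pi$ be the nearest point projection onto $\Sigma$, defined on an open
tubular neighborhood so thin that $\|d\pi\|\le1+\eps$. Let
$\mathcal O=\pi^{-1}(\bigcup\operatorname{int}K_i)$, and let
$\Psi:\mathcal O\to I$ be given by the maps $\varphi_i\circ\pi$. Put
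$$j=\lceil\eps k\rceil,\qquad\lambda=(1+\eps)c_n(k+2j)^{2/d},\qquad
\tau=\eps^3/\lambda.$$
Let $H$ be the Neumann heat operator of $I$ at time $\tau$. It is the
convolution of the even periodic extension with a Gaussian. Therefore
$$|\nabla Hu|^2\le H(|\nabla u|^2),\qquad\|u-Hu\|^2\le\tau\|\nabla u\|^2,$$
and its kernel satisfies $\int_IH(x,y)^2dy\le C\tau^{-d/2}\le C_1k$, with
$C_1=C_1(n,\eps)$. Choose a compact set
$G\subset\bigcup\operatorname{int}I_i$ with $|I\setminus G|\le\eps^3/C_1$, and
a function $\chi\in C_c^\infty(\mathcal O)$ with $0\le\chi\le1$ and $\chi=1$
on $\Sigma\cap\Psi^{-1}(G)$. Neither $G$ nor $\chi$ depends on $k$.

\medskip\noindent\textbf{Third step.}
Given $M\in\cM(\Sigma)$, let $\nu$ be the image under $\Psi$ of the measure
$|M|^{-1}dV_M$ on $M\cap\mathcal O$. The weight $w=H\nu+\eps$ has integral at
most $1+\eps$. By the definition of $c_n$, there is a space
$E\subset H^1(I)$ of dimension $k+2j+1$ on which
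$\int_Iw|\nabla u|^2\le\lambda\|u\|^2$. For $u\in E$ with $\|u\|=1$, we get
$$\int_I|\nabla Hu|^2d\nu\le\lambda,\qquad\|u-Hu\|^2\le\tau\lambda/\eps=\eps^2.$$
The quadratic forms $\int_I(Hu)^2d\nu$ and $\int_{I\setminus G}(Hu)^2$ on
$L^2(I)$ have traces at most $C_1k$ and $\eps^3k$. We require $u$ to be
orthogonal to the top $j$ eigenvectors of each. This leaves a subspace
$E'\subset E$ of dimension at least $k+1$, whose unit vectors satisfy
$$\int_I(Hu)^2d\nu\le C_1/\eps,\qquad\int_{I\setminus G}(Hu)^2\le\eps^2.$$
In particular, $\|Hu\|_{L^2(G)}\ge1-2\eps$. For such $u$, the function
$f=\chi\cdot(Hu)\circ\Psi$ satisfies
$$\int_M|\nabla f|^2\le\big((1+\eps)^5\lambda+C_2\big)|M|,\qquad
\int_\Sigma f^2\ge\frac{(1-2\eps)^2}{(1+\eps)^d},$$
where $C_2=(1+\eps^{-1})\|\nabla\chi\|_\infty^2C_1/\eps$ is independent of $k$
and $M$. The min-max principle gives
$$\limsup_{k\to\infty}k^{-2/d}A_k(\Sigma)\le(1+C\eps)c_n.$$
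We let $\eps\to0$. The assertions about $c_n$ are Lemma \ref{lem:cn}.
\end{proof}

\end{document}
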